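\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\hchi}{\widehat{\chi}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
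\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\titleformat{\subsection}[runin]
{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}

\title{On the conservation of arithmetic Hilbert invariants:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Ni's paper on the deformation to the normal cone in Arakelov geometry asserts that a certain degeneration preserves the arithmetic Hilbert invariants. We show that it is false as stated, even for the projective plane. We then give a short proof of a corrected theorem. One inequality always holds. Equality holds when the total space has a single branch at the general points of the special fiber, and it holds in all cases after normalizing along that fiber. No positivity or definiteness of the metric is needed.
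\end{abstract}

\section{Introduction}

\subsection{Conservation of number.}
Hilbert polynomials are constant in flat families, and can therefore be computed by degeneration. In \cite{Ni1}, Ni proposes an arithmetic form of this principle, which is applied to the arithmetic Hilbert--Samuel theorem in \cite{Ni2}.

The data are a reduced projective scheme $X$ over $\ZZ$ of dimension $d$, a very ample line bundle with an upper semicontinuous seminorm $\overline{\mcL}$, and a \emph{hyperplane section} $Y$, meaning a closed subscheme whose homogeneous ideal is generated by sections of $\mcL$. They determine a family $D_YX\to\PP^1_\ZZ$ with a seminormed line bundle $\overline{\mcL'}$, the \emph{deformation to the projective completion of the cone}. Its fiber over $1$ is $X$. The quantities to be conserved are the \emph{arithmetic Hilbert invariants} $\underline c_r\le\overline c_r$, $r\ge d$, which measure the growth of the covolumes of the lattices of sections. We only consider the invariants of the structure sheaf, and omit it from the notation.

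\subsection{The statement has to be corrected.}
The main theorem of \cite{Ni1} (Theorem 1.1, restated as Theorem 7.3) says that, if $\overline{\mcL}$ is semipositive and uniformly definite, then $(X,\overline{\mcL})$ and $(D_YX_{|\infty},\overline{\mcL'})$ have the same dimension and the same arithmetic Hilbert invariants. We do not prove this statement as it stands, because its second assertion is false.

\begin{thm}\label{false}
There are data $(X,Y,\overline{\mcL})$ satisfying all the hypotheses of \cite[Theorem 1.1]{Ni1}, with a continuous metric, for which
$$\overline c_d(D_YX_{|\infty},\overline{\mcL'})<\underline c_d(X,\overline{\mcL}).$$
One may take for $X$ a pair of lines in $\PP^2_\ZZ$, with $Y$ a Cartier divisor. One may also take $X=\PP^2_\ZZ$.
\end{thm}

In both examples, two branches of $D_YX(\CC)$ meet along the fiber at infinity and induce different metrics on it.

\subsection{The conservation of number theorem.}
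The meeting of branches is the only obstruction. Let $\wt D_YX\to D_YX$ be the normalization along the fiber at infinity. It is a finite morphism, and an isomorphism away from that fiber. We endow the pullback of $\mcL'$ with a seminorm by applying Ni's construction on $\wt D_YX$.

\begin{thm}\label{main}
Let $X$ be a reduced projective scheme over $\ZZ$ of dimension $d$. Let $\overline{\mcL}$ be any seminormed line bundle on $X$, very ample over $\ZZ$, and let $Y$ be a hyperplane section. Then $D_YX_{|\infty}$ and $\wt D_YX_{|\infty}$ have dimension $d$. Moreover, for $r\ge d$ and $c\in\{\underline c_r,\overline c_r\}$:
\begin{itemize}
\item[i)] $c(D_YX_{|\infty},\overline{\mcL'})\le c(X,\overline{\mcL})$;
\item[ii)] equality holds in i) if $D_YX(\CC)$ is locally irreducible at the general point of each component of its fiber at infinity;
\item[iii)] in all cases, $c(\wt D_YX_{|\infty},\overline{\mcL'})=c(X,\overline{\mcL})$.
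\end{itemize}
\end{thm}

The condition in ii) holds if the fiber at infinity is generically reduced over $\QQ$. It also holds if $X_\QQ$ is normal and $Y$ is the divisor of a regular section of $\mcL$, whatever its multiplicities (Proposition \ref{casesU}).

\subsection{Earlier work.}
The only earlier argument known to us is that of \cite{Ni1}. It compares two bornologies on the total space of the deformation, using resolution of singularities, Berman's theorem on equilibrium metrics, several results of Bost and Charles, and a separate study of uniform definiteness. None of these is used here. Remark \ref{gap} locates the step that fails. We keep from \cite{Ni1} the definitions and the idea of applying additivity of the arithmetic degree to the filtration defined by $Y$.

Lifting sections with bounds by Theorem B and the open mapping theorem is the method of Bost \cite{Bost} and Randriambololona \cite{Ran}, and the passage to a polydisc goes back to Oka. Related results on normed section rings are due to Fang \cite{Fang} and Finski \cite{Fin}. The role of local irreducibility for envelopes is known in pluripotential theory, see \cite[Theorem 1.1 and Example 1.2]{DF}, and it is customary to normalize test configurations, see \cite{BHJ}. Lemma \ref{crude} is a form of the classical maximum principle, and Lemma \ref{flow} adapts the translation argument of Cartan and Thullen. Multiplication by a small power of a fixed section is familiar from the continuity of volumes, see \cite{Mor}.

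\subsection{Strategy of proof.}
The homogeneous coordinate ring $G$ of the fiber at infinity is the graded ring of a filtration on the section ring $S$ of $X$. With the subquotient norms, $G_n$ has exactly the arithmetic degree of $S_n$. It remains to compare these norms with those defined by the metric at infinity.

In one direction, we write a small element of $G_n$ as a small polynomial in well chosen generators, and evaluate the same polynomial in $S$. In the other direction, flows of vector fields show that a small element of $S_n$ stays small near the unit tube at infinity, except along a hypersurface $h=0$. Multiplying by $h^{k}$ with $k\approx\delta n$ removes the exception, at a cost of $O(\delta n^d)$ in arithmetic degree.

\subsection{Outline of the paper.}
Sections 2 and 3 set up the invariants and the deformation. Section 4 proves Theorem \ref{false} directly from the definitions. Section 5 contains the estimates near the fiber at infinity, and Section 6 proves Theorem \ref{main}.

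\section{Analytic tubes and arithmetic Hilbert invariants}

Throughout, $\|F\|_E$ denotes the supremum of $|F|$ on a set $E$.

\subsection{Tubes and bounded sets.}
Let $Z$ be a projective scheme over $\ZZ$, possibly non-reduced, and $\mcM$ an ample line bundle on $Z$. Let $\VV_Z(\mcM)$ be the total space of $\mcM^\vee$. Its ring of regular functions is $\Gamma=\bigoplus_{n\ge0}H^0(Z,\mcM^{\otimes n})$.

A seminormed line bundle $\overline{\mcM}$ is specified by its \emph{tube}, the unit disc bundle of the dual. This is a compact set $T\subset\VV_Z(\mcM)(\CC)$ which contains the zero section and is stable under complex conjugation and under scalars of modulus at most $1$. One calls $\overline{\mcM}$ \emph{semipositive} if $T$ is holomorphically convex, and \emph{uniformly definite} if $T$ is a neighborhood of the zero section.

\begin{defn}
A subset of $\Gamma_\CC$ is \emph{bounded near $T$} if it is bounded in the Fr\'echet space $\mcO(U)$ for some open neighborhood $U$ of $T$.
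\end{defn}

This is the bornology of \cite[Section 3.2]{Ni1}, which is pulled back from $\varinjlim\mcO(U)$. Indeed, the limit may be taken over neighborhoods $U_1\Supset U_2\Supset\cdots$ stable under scalars of modulus at most $1$. The restriction maps are then compact, and they are injective by Taylor expansion along the fibers. A bounded subset of such a limit is bounded in one of its terms \cite{Kom}. The maps $\Gamma_\CC\to\mcO(U)$ are injective for the same reason.

We use the following classical facts. Pullback by a holomorphic map is continuous for the Fr\'echet topologies, and on a reduced space the topology is that of locally uniform convergence \cite[Chapter V, \S6]{GR}. Coherent analytic sheaves on a polydisc have no higher cohomology (Theorem B, \cite{GR}). The direct image of a coherent sheaf by a proper algebraic morphism commutes with analytification (GAGA, \cite[XII, 4.2]{SGA}).

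\subsection{The invariants.}
For a finitely generated abelian group $M$ with a Euclidean norm on $M_\RR$, put
$$\hchi(M)=-\log\operatorname{covol}(M/M_{\mathrm{tor}})+\log\#M_{\mathrm{tor}}.$$
This is additive in short exact sequences, for the induced and quotient norms.

Call \emph{defining sequence} a decreasing sequence $(\|\cdot\|_i)$ of conjugation-invariant Hilbertian seminorms on $\Gamma_\CC$ such that a set is bounded near $T$ if and only if it is bounded for some $\|\cdot\|_i$. These are norms, since no line is bounded near $T$. Following \cite[Section 4.2]{Ni1}, one chooses such a sequence and sets, for $r\ge\dim Z$,
$$\overline c_r(Z,\overline{\mcM})=\sup_i\limsup_n\frac{r!}{n^r}\hchi(\Gamma_n,\|\cdot\|_i),\qquad
\underline c_r(Z,\overline{\mcM})=\sup_i\liminf_n\frac{r!}{n^r}\hchi(\Gamma_n,\|\cdot\|_i).$$
The choice does not matter, because $\rk\Gamma_n=O(n^{\dim Z-1})$.

\begin{lemma}\label{hadamard}
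Let $\phi:M\to M'$ be an injective homomorphism between groups as above, of operator norm at most $\alpha$. Assume that $M'$ is generated by elements of norm at most $\beta$. Then
$$\hchi(M')\ge\hchi(M)-\rk M\cdot\log\alpha-(\rk M'-\rk M)\log\beta.$$
\end{lemma}

\begin{proof}
We have $\hchi(\phi M)\ge\hchi(M)-\rk M\cdot\log\alpha$. The quotient $M'/\phi M$ contains a lattice of finite index with a basis of vectors of norm at most $\beta$. Hadamard's inequality gives $\hchi(M'/\phi M)\ge-\rk(M'/\phi M)\log\beta$. Add the two inequalities.
\end{proof}

\section{The deformation and its normalization}

\subsection{The geometric construction.}
Let $(X,Y,\overline{\mcL})$ be as in Theorem \ref{main}, and let $T$ be the tube of $\overline{\mcL}$. Put $S=\bigoplus_{n\ge0}H^0(X,\mcL^{\otimes n})$, and let $I=I_1S$ be the ideal of $Y$. The extended Rees algebra is
$$R^\circ=S[\tau,I_1\tau^{-1}]=\bigoplus_{l\in\ZZ}I^l\tau^{-l}\subset S[\tau^{\pm1}].$$
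For $f\in S_n$, we say that $f\tau^{-l}$ has \emph{degree} $n$ and \emph{bidegree} $(n,l)$. Let $\wt R$ be the integral closure of $R^\circ$ in $S[\tau^{\pm1}]$. It is bigraded \cite[Theorem 2.3.2]{HS}. It is finite over $R^\circ$, since a reduced ring of finite type over $\ZZ$ has finite normalization.

\begin{notn}
To treat both deformations at once, \emph{$R$ denotes either $R^\circ$ or $\wt R$}. We write $R=\bigoplus_{n,l}S_n^l\tau^{-l}$ and $G=R/\tau R$.
\end{notn}

The $S_n^l$ form a decreasing filtration of $S_n$, with $S_n^l=S_n$ for $l\le0$ and $S_n^l=0$ for $l>n$. The last point is clear for $R^\circ$. For $\wt R$, a bihomogeneous integral equation shows that an element with $l>n$ is nilpotent, hence zero. Thus
$$G_n=\bigoplus_{l=0}^nS_n^l/S_n^{l+1}.$$

The ring $R$ is finite over the $\ZZ[\tau]$-algebra generated by $S_1$ and $I_1\tau^{-1}$. Hence $\mcO(1)$ is an ample line bundle on $\Proj R$, and by Serre's theorem there is $n_0\ge1$ such that
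\begin{equation}\label{serre}
R_n=H^0(\Proj R,\mcO(n)),\qquad G_n=H^0(\Proj G,\mcO(n))\qquad(n\ge n_0).
\end{equation}

Let $D\to\PP^1_\ZZ$ be obtained by gluing $\Proj R$ to $X\times\Spec\ZZ[\tau^{-1}]$ along $X\times\GG_m$. Let $\mcL'$ be obtained by gluing $\mcO(1)$ to the pullback of $\mcL$, so that $F\in R_n$ reads $\tau^{-n}F$ in the second chart. In particular, the elements of $R$ of bidegree $(n,l)$ with $l\ge0$ are global sections of $\mcL'^{\otimes n}$.

For $R=R^\circ$, this is the pair $(D_YX,\mcL')$ of \cite[Section 5.1]{Ni1}, where $\tau$ is written $t/u$. For $R=\wt R$, it defines $\wt D_YX$. In both cases the fiber at infinity is $D_\infty=\{\tau=0\}=\Proj G$.

\begin{lemma}\label{dim}
The scheme $D_\infty$ has dimension $d$.
\end{lemma}

\begin{proof}
The components of $D$ are the closures of the $X'\times\GG_m$, for $X'$ a component of $X$. Such a closure is integral, of finite type over $\ZZ$, and of dimension $\dim X'+1$. Being proper over $\PP^1_\ZZ$, it meets $\{\tau=0\}$. The intersection is a Cartier divisor, so it has dimension $\dim X'$.
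\end{proof}

\subsection{The condition on branches.}
We will prove conservation under the following condition on $D$, which is trivially satisfied when $R=\wt R$:
\begin{itemize}
\item[(U)] the map $\wt D_YX(\CC)\to D(\CC)$ is one-to-one above a dense Zariski open subset of $D_\infty(\CC)$.
\end{itemize}

\begin{prop}\label{casesU}
The hypothesis of Theorem \ref{main} ii) implies \textup{(U)} for $D=D_YX$. This hypothesis is satisfied if $(D_\infty)_\QQ$ is generically reduced. It is also satisfied if $X_\QQ$ is normal and $I=sS$ for a regular section $s$ of $\mcL$.
\end{prop}

\begin{proof}
The normalization of $D(\CC)$ maps onto $\wt D_YX(\CC)$, and it is one-to-one above the points of local irreducibility. This gives the first assertion. For the others, it suffices to see that $D_\QQ$ is normal at the generic points of $(D_\infty)_\QQ$. In the generically reduced case, $\tau$ generates the maximal ideal at these points. If $I=sS$, put $v=s/\tau$. Then $G=(S/I)[v]$, so $v$ vanishes at none of these points, and $R_\QQ[1/v]=S_\QQ[v^{\pm1}]$ is normal.
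\end{proof}

\subsection{Deformation of the tube.}
Over $\tau\ne0,\infty$, the first chart identifies $\VV_D(\mcL')$ with $\VV_X(\mcL)\times\GG_m$. The transverse action of $\GG_m$ defined in \cite{Ni1} is $\lambda\cdot(\xi,\tau)=(\lambda\xi,\lambda^{-1}\tau)$. The orbit of $T\times\{1\}$ under $U(1)$ is therefore
$$K=T\times\{|\tau|=1\}.$$

\begin{defn}[{\cite[Section 6.1]{Ni1}}]
The tube of $\overline{\mcL'}$ is the holomorphically convex hull $\widehat K$ of $K$ in $\VV_D(\mcL')(\CC)$. We denote by $V_\infty$ the analytic space $\VV_{D_\infty}(\mcL')(\CC)$, and by $T_\infty=\widehat K\cap V_\infty$ the tube of the restriction of $\overline{\mcL'}$ to $D_\infty$.
\end{defn}

We fix defining sequences $(\|\cdot\|_i)$ for $(X,T)$ and $(\|\cdot\|'_j)$ for $(D_\infty,T_\infty)$, and we abbreviate the invariants to $c(X)$ and $c(D_\infty)$. By \eqref{serre}, the latter is computed on the groups $G_n$.

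We also use the reduced affine varieties $W_1=(\Spec S)(\CC)$ and $W=(\Spec R)(\CC)$. The open set $\{\tau\ne0\}=W_1\times\CC^*$ is dense in $W$. The total spaces over $X$ and over $\Proj R$ map properly onto $W_1$ and $W$. These maps contract only the zero sections and are isomorphisms elsewhere. We keep the letters $T$, $K$, $T_\infty$ for the images of these sets. Since $T$ contains the zero section, each of its neighborhoods contains the preimage of a neighborhood in $W_1$.

\section{Two counterexamples}

In this section $D=D_YX$ and $0<\rho<1$. Each tube below has the form $\{\max_\mu|s_\mu|\le1\}$, where the $s_\mu$ are real sections of $\mcL$ without common zero. The metrics are therefore continuous, semipositive and uniformly definite. Each of the two propositions gives an instance of Theorem \ref{false}.

\subsection{A pair of lines.}
We let two lines with different metrics degenerate to a double line.

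\begin{prop}\label{lines}
Let $X=\{xy=0\}\subset\Proj\ZZ[x,y,z]$, $\mcL=\mcO(1)$, $Y=\operatorname{div}(x+y)$ and
$$T=\{|x|\le1,\ |y|\le\rho,\ |z|\le1\}.$$
Then $\overline c_2(D_\infty)\le0$ and $\underline c_2(X)\ge\log(1/\rho)$.
\end{prop}

\begin{proof}
Here $S=\ZZ[x,y,z]/(xy)$. The ideal $(x+y)$ is the full ideal $I$ of $Y$, since $z$ is not a zero divisor in $S/(x+y)=\ZZ[x,z]/(x^2)$.

The $2n+1$ monomials $x^ay^bz^{n-a-b}$ with $ab=0$ form a basis of $S_n$. Let $\epsilon>0$. Divided by $e^{\epsilon n}\rho^b$, they are bounded by $1$ on the neighborhood $e^\epsilon T$ of $T$, for all $n$. So there are $i$ and $C$ such that $\|x^ay^bz^{n-a-b}\|_i\le Ce^{\epsilon n}\rho^b$. By Hadamard's inequality,
$$\hchi(S_n,\|\cdot\|_i)\ge\frac{n(n+1)}2\log(1/\rho)-(2n+1)(\epsilon n+\log C).$$
As $\epsilon$ is arbitrary, $\underline c_2(X)\ge\log(1/\rho)$.

Put $v=(x+y)/\tau$. Then $G=(S/I)[v]=\ZZ[v,z]\oplus x\ZZ[v,z]$, with $x^2=0$. For $|v_0|=|z_0|=1$, consider the analytic disc
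$$\sigma\longmapsto(x,y,z,v,\tau)=(\sigma v_0,\,0,\,z_0,\,v_0,\,\sigma),\qquad|\sigma|\le1.$$
It lies in $W\cap\{z\ne0\}$, hence in $\VV_D(\mcL')(\CC)$, and its boundary lies in $K$. Its center belongs to $\widehat K$ by the maximum principle. Thus $T_\infty$ contains the torus $\Theta=\{|v|=|z|=1\}$.

Using the Haar probability measure of $\Theta$, define a norm on $G_\CC$ by
$$\|g_0+xg_1\|_{L^2}^2=\int_\Theta\left(|g_0|^2+|g_1|^2\right),\qquad g_0,g_1\in\CC[v,z].$$
Near $\Theta$, the structure sheaf of $V_\infty$ is $\mcO_{\CC^2}\oplus x\mcO_{\CC^2}$. So this norm is bounded on every set which is bounded near $T_\infty$. In other words, $\|\cdot\|_{L^2}\le C_j\|\cdot\|'_j$ for every $j$. The monomial basis of $G_n$ is orthonormal for $\|\cdot\|_{L^2}$. Hence $\hchi(G_n,\|\cdot\|'_j)\le(2n+1)\log C_j$, and $\overline c_2(D_\infty)\le0$.
\end{proof}

\begin{rem}\label{gap}
Proposition 3.12 and Lemma 7.2 of \cite{Ni1} would imply that a set of functions bounded near $K$ is bounded near $\widehat K$. In the example, take $\rho<\theta<1$. The functions $\theta^{-n}yv^{n-1}$ are uniformly bounded near $K$ and near the zero section, but their restrictions $-\theta^{-n}xv^{n-1}$ to $V_\infty$ are not bounded near $T_\infty$. The proof of Proposition 3.12 assumes that holomorphic hulls commute with pullback to a resolution of singularities. Here a resolution separates the two components of $D$. On the component $x=0$, the hull of $K$ lies in $\{|v|\le\rho\}$ and misses the preimage of $\Theta$.
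\end{rem}

\subsection{The projective plane.}
Assuming that $X$ is smooth does not save the statement.

\begin{prop}\label{plane}
Let $X=\Proj\ZZ[x,y,z]$, $\mcL=\mcO(2)$, $Y=\{x^2=y^2=0\}$ and
$$T=\{|x^2|\le1,\ |(y-x)^2|\le\rho^2,\ |z^2|\le1\}.$$
Then $\overline c_3(D_\infty)\le4\log(1/\rho)$ and $\underline c_3(X)\ge8\log(1/\rho)$.
\end{prop}

\begin{proof}
The elements $x^a(y-x)^bz^{2n-a-b}$ form a basis of $S_n$, and their exponents $b$ add up to $(2n)^3/6+O(n^2)$. Hadamard's inequality gives $\underline c_3(X)\ge8\log(1/\rho)$, as in Proposition \ref{lines}.

The ring $S$ is free over $\ZZ[x^2,y^2,z^2]$ with basis $1,xy,xz,yz$. So $x^2,y^2,z^2$ is a regular sequence, $I=(x^2,y^2)$ is the full ideal of $Y$, and $G=(S/I)[v,v']$ with $v=x^2/\tau$ and $v'=y^2/\tau$. Thus $G$ is free over $\ZZ[v,v',z^2]$ with the same basis, whose last three elements are now nilpotent.

We claim that $T_\infty$ contains the torus $\Theta=\{|v|=|z^2|=1,\ |v'-v|=\rho\}$. Given a point of $\Theta$, choose square roots $x_0$ of $v$ and $z_0$ of $z^2$. Let $\zeta$ be the square root of $v'/v$ with positive real part. Then $|\zeta-1|=\rho/|\zeta+1|\le\rho$. The formula
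$$\sigma\longmapsto(x,y,z,\tau)=(\sigma x_0,\,\sigma\zeta x_0,\,z_0,\,\sigma^2)$$
keeps $v,v',z^2$ constant. It defines a disc with boundary in $K$ and center at the given point, which proves the claim.

As before, the $L^2$-norm on $\Theta$ of the four coefficients of an element of $G_\CC$ is at most $C_j\|\cdot\|'_j$. The products of $1,xy,xz,yz$ with the monomials in $v$, $v'-v$, $z^2$ form an orthogonal $\ZZ$-basis for it. Their norms are $\rho^b$, where $b$ is the exponent of $v'-v$. In degree $n$ these exponents add up to $4n^3/6+O(n^2)$. Hence $\overline c_3(D_\infty)\le4\log(1/\rho)$.
\end{proof}

\section{Functions near the tube at infinity}

We return to the general setting, with $R=R^\circ$ or $R=\wt R$.

\subsection{Description of the tube.}
The tube at infinity can be read off from the ring $R$.

\begin{lemma}\label{tube}
Let $w\in V_\infty$.
\begin{itemize}
\item[i)] If $w\in T_\infty$, then $|F(w)|\le\|F\|_K$ for all $F\in R_\CC$.
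\item[ii)] If $w\notin T_\infty$, there is $F\in R_\CC$ of bidegree $(n,l)$, with $n\ge1$ and $0\le l\le n$, such that $\|F\|_K<1<|F(w)|$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $|F(w)|\le\|F\|_K$ for all $F$ of the bidegrees listed in ii). This holds if $w\in T_\infty$, since such $F$ are global functions on $\VV_D(\mcL')$. Both assertions follow if we extend the inequality to every $F$ which lies in $R_\CC$ or is holomorphic on $\VV_D(\mcL')(\CC)$.

Expand $F=\sum F_n$ along the fibers. Each $F_n$ is algebraic, by GAGA in the second case. Over $\Proj R_\CC$ it is thus a finite sum of bihomogeneous terms $F_{n,l}$. The action of $U(1)^2$ given by the bigrading preserves $K$, so averaging shows that all $F_n$ and $F_{n,l}$ are bounded on $K$ by $\|F\|_K$.

For $n\ge1$, a power of $F_{n,l}$ lies in $R_\CC$ by \eqref{serre}. Hence $F_{n,l}(w)=0$ unless $0\le l\le n$, and $|F_{n,l}(w)|\le\|F\|_K$. On each component of $\Proj R_\CC$ the function $F_0$ is a polynomial in $\tau$, so $|F_0(w)|\le\|F\|_K$ as well. For $0<\lambda<1$ we get
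$$|F(\lambda w)|\le\sum_n(n+1)\lambda^n\|F\|_K=(1-\lambda)^{-2}\|F\|_K.$$
Apply this to $F^k$, take $k$-th roots, and let $k\to\infty$ and then $\lambda\to1$.
\end{proof}

\subsection{Two maximum principles.}
The next two lemmas concern a reduced complex affine variety $Z$, possibly reducible.

\begin{lemma}\label{crude}
Let $\tau\in\CC[Z]$ be such that $\{\tau\ne0\}$ is dense. For every compact $\Omega\subset Z$, there is a compact $Q\subset\{\tau\ne0\}$ such that $\|F\|_\Omega\le\|F\|_Q$ for all $F\in\CC[Z]$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is irreducible, of dimension $q\ge1$. Let $\pi:Z\to\CC^q$ be a Noether normalization, of degree $\nu$. In suitable linear coordinates $(z',z_q)$, the set $\pi(\{\tau=0\})$ lies in the zero set of a polynomial which is monic in $z_q$. Choose a polydisc $\{|z'|\le a,\ |z_q|\le b\}$ containing $\pi(\Omega)$, with $b$ so large that this polynomial has no zero on $\{|z'|\le a,\ |z_q|=b\}$. Let $Q$ be the preimage of the latter set.

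Suppose that $\|F\|_Q\le1$. The roots of the characteristic polynomial of $F$ over $\CC[z',z_q]$ are the values of $F$ on the fibers of $\pi$. Its coefficients are thus bounded by $2^\nu$ on $\pi(Q)$, hence on the polydisc by the maximum principle in $z_q$. Therefore $\|F\|_\Omega\le1+2^\nu$. Applying this to the powers of $F$ gives $\|F\|_\Omega\le1$.
\end{proof}

\begin{lemma}\label{flow}
Let $U$ be a neighborhood of a compact set $K\subset Z$. Let $w$ be a smooth point of $Z$ such that $|F(w)|\le\|F\|_K$ for all $F\in\CC[Z]$. Then $w$ has a neighborhood $\Omega$ such that $\|F\|_\Omega\le\|F\|_U$ for all $F\in\CC[Z]$.
\end{lemma}

\begin{proof}
Embed $Z$ in an affine space. Since $Z$ is affine and smooth at $w$, there are derivations $\xi_1,\dots,\xi_q$ of $\CC[Z]$ giving a basis of the tangent space at $w$. Lift them to polynomial vector fields on the ambient space. These preserve the ideal of $Z$, so their local flows preserve $Z$.

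For small $s\in\CC^q$, the time-one flow $\phi_s$ of $\sum s_\mu\xi_\mu$ is holomorphic on a fixed open ball containing $K$ and $w$, and it maps $K$ into $U$. On this ball, $F\circ\phi_s$ is a locally uniform limit of polynomials. Hence
$$|F(\phi_s(w))|\le\|F\circ\phi_s\|_K\le\|F\|_U.$$
By the inverse function theorem, the points $\phi_s(w)$ fill a neighborhood of $w$.
\end{proof}

\subsection{The estimate outside a hypersurface.}
This is the only place where (U) enters.

\begin{prop}\label{fine}
Assume \textup{(U)}. There is a homogeneous $h\in R$ of positive degree, vanishing on no component of $(D_\infty)_\QQ$, with the following property. For every neighborhood $U$ of $K$ in $W$, every $w\in T_\infty$ with $h(w)\ne0$ has a neighborhood $\Omega$ in $W$ such that
$$\|F\|_\Omega\le\|F\|_U\quad\text{for all }F\in R_\CC.$$
\end{prop}

\begin{proof}
Let $\mfn$ be the radical of $\tau\wt R_\QQ$. A power of $\tau$ kills the finite $R$-module $\wt R/R$, so $\mfn^s\subset R_\QQ$ for some $s\ge1$.

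Let $\mfp\subset R_\QQ$ be the prime of a component of $(D_\infty)_\QQ$, and $\mfq$ a prime of $\wt R_\QQ$ above it. Both are minimal over $\tau$. The reduced one-dimensional local ring $\wt R_\mfq$ is integrally closed in $\wt R_\mfq[1/\tau]$, which is its total ring of fractions. It is therefore regular. By (U), and since the characteristic is zero, $\mfq$ is unique and has the same residue field as $\mfp$. This means that $\wt R_\QQ/(R_\QQ+\mfn)$ vanishes at $\mfp$.

The support of this module and the image of the singular locus of $\Spec\wt R_\QQ$ thus form a closed cone containing none of the primes $\mfp$. By homogeneous prime avoidance, some homogeneous $h$ of positive degree vanishes on this cone and lies in no $\mfp$. After taking a power and clearing denominators, we have $h\in R$ and
$$h\wt R_\QQ\subset R_\QQ+\mfn.$$

Let $\wt W=(\Spec\wt R)(\CC)$. The map $\wt W\to W$ is finite and surjective, and it is an isomorphism over $\tau\ne0$. After shrinking $U$, we may view $K$ and $U$ in $\wt W$. Let $w\in T_\infty$ with $h(w)\ne0$. By the choice of $h$, there is a single point $\wt w$ above $w$, and $\wt W$ is smooth at $\wt w$. Every neighborhood of $\wt w$ contains the preimage of a neighborhood of $w$. By Lemma \ref{flow}, it remains to show that $|F(\wt w)|\le1$ whenever $F\in\wt R_\CC$ and $\|F\|_K\le1$.

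If $R=\wt R$, this is Lemma \ref{tube} i). In general, choose $b\in\mfn_\CC$ with $hF+b\in R_\CC$, and put, for $k\ge s$,
$$P_k=\sum_{0\le\mu<s}\binom k\mu F^{k-\mu}b^\mu h^{s-\mu}\in\wt R_\CC.$$
Then $h^{k-s}P_k$ is congruent to $(hF+b)^k$ modulo $\mfn_\CC^s$, so it lies in $R_\CC$. A single power $h^N$ kills all the $h$-power torsion of the finite module $\wt R_\CC/R_\CC$. Hence $h^NP_k\in R_\CC$ for all $k$. Since $b(\wt w)=0$, Lemma \ref{tube} i) gives
$$|h(w)|^{N+s}\,|F(\wt w)|^k\le\|h^NP_k\|_K=O(k^s).$$
Therefore $|F(\wt w)|\le1$.
\end{proof}

\section{Conservation of the arithmetic Hilbert invariants}

Let $\|\cdot\|_i^{\gr}$ be the norm on $G_{n,\CC}$ which is the orthogonal sum of the subquotient norms of $\|\cdot\|_i$ on the spaces $(S_n^l/S_n^{l+1})_\CC$. By additivity,
\begin{equation}\label{add}
\hchi(G_n,\|\cdot\|_i^{\gr})=\hchi(S_n,\|\cdot\|_i),\qquad\rk G_n=\rk S_n=O(n^{d-1}).
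\end{equation}
We fix $r\ge d$ and $c\in\{\underline c_r,\overline c_r\}$.

\subsection{The upper bound.}
This direction requires no condition on $D$.

\begin{prop}\label{upper}
We have $c(D_\infty)\le c(X)$.
\end{prop}

\begin{proof}
Fix $j$. The unit ball of $\|\cdot\|'_j$ is bounded in $\mcO(U)$ for some open neighborhood $U$ of $T_\infty$ in $V_\infty$.

Choose bihomogeneous elements $F_\mu=f_\mu\tau^{-l_\mu}\in R_\CC$, $1\le\mu\le q$, of positive degrees, such that every $G_{n,\CC}$ with $n\ge1$ consists of polynomials in their classes. Scale them so that $\|F_\mu\|_K=\|f_\mu\|_T<1$. They have no common zero on $D_\infty(\CC)$, so they define a proper algebraic morphism $\Phi:V_\infty\to\CC^q$. Let $\Delta\subset\CC^q$ be the open unit polydisc. The compact set $\Phi^{-1}(\overline\Delta)\setminus U$ does not meet $T_\infty$. By Lemma \ref{tube} ii), after adding finitely many elements to the list, we may assume that
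$$\Phi^{-1}(\Delta)\subset U.$$
Fix $\theta<1$ with $\|f_\mu\|_T<\theta$ for all $\mu$.

Let $E=\bigoplus_{0\le n<n_0}H^0(D_\infty,\mcO(n))_\CC$. By \eqref{serre}, the cokernel of the map of algebraic sheaves $\mcO_{\CC^q}\to\Phi_*\mcO_{V_\infty}$ is a finite-dimensional vector space, supported at the origin and spanned by $E$. By GAGA and Theorem B, the continuous map
$$\mcO(\Delta)\oplus E\longrightarrow\mcO(\Phi^{-1}(\Delta)),\qquad(P,\eta)\longmapsto\Phi^*P+\eta$$
is surjective. It is therefore open. So there is a constant $C$ such that every $g$ with $\|g\|'_j\le1$ can be written as $\Phi^*P+\eta$ with $\|P\|_{\theta\Delta}\le C$.

Let $g=\sum_lg_l\in G_{n,\CC}$ be such an element, with $n\ge n_0$. Give the $\mu$-th coordinate of $\CC^q$ the bidegree of $F_\mu$, and let $P_{n,l}$ be the part of $P$ of bidegree $(n,l)$. It is a polynomial. Averaging over $U(1)^2$ gives $g_l=\Phi^*P_{n,l}$ and $\|P_{n,l}\|_{\theta\Delta}\le C$. Thus $P_{n,l}(f_1,\dots,f_q)\in S^l_{n,\CC}$ is a lift of $g_l$, and it is bounded by $C$ on the fixed neighborhood $\{\max|f_\mu|<\theta\}$ of $T$.

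The set of all these lifts is bounded near $T$. Hence there are $i$ and $C'$ such that
$$\|g\|_i^{\gr}\le C'\sqrt{n+1}\,\|g\|'_j\qquad(n\ge n_0,\ g\in G_{n,\CC}).$$
By \eqref{add}, we obtain $\hchi(G_n,\|\cdot\|'_j)\le\hchi(S_n,\|\cdot\|_i)+O(n^{d-1}\log n)$. As $j$ is arbitrary, the result follows.
\end{proof}

\subsection{The lower bound.}
We now map $G_n$ to a slightly higher degree.

\begin{prop}\label{lower}
If \textup{(U)} holds, then $c(D_\infty)\ge c(X)$.
\end{prop}

\begin{proof}
Let $h$ be given by Proposition \ref{fine}. Let $h'\in R$ be homogeneous of positive degree and vanish at no associated point of $D_\infty$. After taking powers, both have the same degree $p$. Let $J\subset G$ be the ideal of elements killed by a power of $h$, and put $H=G/J$. For $n\ge n_0$ and $m=n+pk$, the multiplication maps
\begin{equation}\label{maps}
h'^k:J_n\longrightarrow J_m,\qquad h^k:H_n\longrightarrow H_m
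\end{equation}
are injective. For large $n$, $\rk H_n$ is a polynomial of degree at most $d-1$. Since $J$ is supported on $\{h=0\}$, we have $\rk J_n=O(n^{d-2})$.

Fix $i$. There are a neighborhood $U$ of $T$ in $W_1$ and a constant $C_0$ such that $\|f\|_U\le C_0\|f\|_i$ on $S_\CC$. Put
$$\mcB_n=\Big\{\sum_{l=0}^nf_l\tau^{-l}\ :\ f_l\in S^l_{n,\CC},\ \|f_l\|_i\le1\Big\}\subset R_{n,\CC}.$$
The image of $\mcB_n$ in $G_{n,\CC}$ contains the unit ball of $\|\cdot\|_i^{\gr}$.

\medskip\noindent\emph{A rough bound.}
Fix a compact neighborhood $\Omega_0$ of $T_\infty$ in $W$. There is $A\ge1$ such that:
\begin{itemize}
\item[a)] $\|h\|_{\Omega_0}\le A$, $\|h'\|_{\Omega_0}\le A$, and $\|F\|_{\Omega_0}\le A^n$ for $n\ge1$ and $F\in\mcB_n$;
\item[b)] for $m\ge1$, the groups $G_m$ and $J_m$ are generated by classes of elements $F'\in R_m$ with $\|F'\|_{\Omega_0}\le A^m$.
\end{itemize}
For a), the compact set $Q$ that Lemma \ref{crude} attaches to $\Omega_0$ lies in $\lambda U\times\{|\tau|\ge1/\lambda\}$ for some $\lambda\ge1$. Hence $\|F\|_{\Omega_0}\le C_0(n+1)\lambda^{2n}$. For b), both $G$ and $J$ are finite modules over $\ZZ[G_1]$. It suffices to multiply lifts of fixed homogeneous module generators by monomials in lifts of fixed generators of $G_1$.

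\medskip\noindent\emph{A sharp bound.}
Fix $0<\delta<1/p$. For large $m$, put $k=\lceil\delta m\rceil$ and $n=m-pk$, and let $F\in\mcB_n$. On the neighborhood $U\times\{|\tau|>e^{-\delta}\}$ of $K$, we have
$$|F|\le C_0(n+1)e^{\delta n}\le e^{2k}.$$
By Proposition \ref{fine}, each point of $T_\infty$ where $h\ne0$ has a neighborhood in $\Omega_0$, independent of $m$ and $F$, on which $|h^kF|\le(e^2A)^k$. The set $\Omega_0\cap\{|h|<A^{-1/\delta}\}$ is a neighborhood of the remaining points of $T_\infty$, and on it $|h^kF|\le A^{n-k/\delta}\le1$.

Consequently, for all large $m$, the functions
$$(e^2A)^{-k}h^kF,\qquad A^{-m}h'^kF,\qquad A^{-m}F',$$
with $F\in\mcB_n$ and $F'$ as in b), are bounded by $1$ on one and the same neighborhood of $T_\infty$ in $W$. As $W$ is reduced and pullback is continuous, their pullbacks to $V_\infty$ form a set which is bounded near $T_\infty$. So there are $j$ and $C\ge1$, depending on $\delta$, such that $\|\cdot\|'_j\le C$ on this set.

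\medskip\noindent\emph{Comparison of degrees.}
Give $J_n$ and $H_n$ the norms induced by $\|\cdot\|_i^{\gr}$, and give $J_m$ and $H_m$ those induced by $\|\cdot\|'_j$. Lemma \ref{hadamard}, applied to the maps \eqref{maps}, yields
\begin{align*}
\hchi(J_m)&\ge\hchi(J_n)-\rk J_m\cdot\log(CA^m),\\
\hchi(H_m)&\ge\hchi(H_n)-\rk H_n\cdot\log\big(C(e^2A)^k\big)-(\rk H_m-\rk H_n)\log(CA^m).
\end{align*}
We have $\rk H_m-\rk H_n=O(km^{d-2})$. Adding the two lines and using \eqref{add}, we get
$$\hchi(G_m,\|\cdot\|'_j)\ge\hchi(S_n,\|\cdot\|_i)-B\delta m^d-O_\delta(m^{d-1}),$$
where $B\ge0$ does not depend on $\delta$.

As $m\to\infty$, the ratio $n/m$ tends to $1-p\delta$. Moreover $n$ takes every large integer value, since it tends to infinity and increases by at most $1$ when $m$ increases by $1$. Let $c^{(i)}$ be the lower or upper limit of $r!\,n^{-r}\hchi(S_n,\|\cdot\|_i)$, according to the choice of $c$. Then
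$$c(D_\infty)\ge(1-p\delta)^rc^{(i)}-r!\,B\delta.$$
Let $\delta\to0$, and then take the supremum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The dimensions are given by Lemma \ref{dim}. Point i) is Proposition \ref{upper} for $R=R^\circ$. Under the hypothesis of ii), Proposition \ref{casesU} gives (U), and Proposition \ref{lower} gives the reverse inequality. For $R=\wt R$, condition (U) always holds, so Propositions \ref{upper} and \ref{lower} give iii).
\end{proof}

\begin{thebibliography}{BHJ17}

\bibitem[Bos04]{Bost} J.-B. Bost, \emph{Germs of analytic varieties in algebraic varieties: canonical metrics and arithmetic algebraization theorems}, in Geometric Aspects of Dwork Theory, de Gruyter, 2004, 371--418.

\bibitem[BHJ17]{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017), 743--841.

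\bibitem[DF11]{DF} B. Drinovec Drnov\v sek and F. Forstneri\v c, \emph{The Poletsky--Rosay theorem on singular complex spaces}, arXiv:1104.3968.

\bibitem[Fan19]{Fang} Y. Fang, \emph{Non-Archimedean metric extension for semipositive line bundles}, arXiv:1904.03696.

\bibitem[Fin22]{Fin} S. Finski, \emph{Submultiplicative norms and filtrations on section rings}, arXiv:2210.03039.

\bibitem[GR79]{GR} H. Grauert and R. Remmert, \emph{Theory of Stein Spaces}, Grundlehren Math. Wiss. 236, Springer, 1979.

\bibitem[HS06]{HS} C. Huneke and I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem[Kom67]{Kom} H. Komatsu, \emph{Projective and injective limits of weakly compact sequences of locally convex spaces}, J. Math. Soc. Japan 19 (1967), 366--383.

\bibitem[Mor09]{Mor} A. Moriwaki, \emph{Continuity of volumes on arithmetic varieties}, J. Algebraic Geom. 18 (2009), 407--457.

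\bibitem[Ni22a]{Ni1} D. Ni, \emph{On the deformation to the normal cone in Arakelov geometry}, arXiv:2206.07954.

\bibitem[Ni22b]{Ni2} D. Ni, \emph{On the arithmetic Hilbert--Samuel theorem: a proof by deformation}, arXiv:2207.05165.

\bibitem[Ran06]{Ran} H. Randriambololona, \emph{M\'etriques de sous-quotient et th\'eor\`eme de Hilbert--Samuel arithm\'etique pour les faisceaux coh\'erents}, J. Reine Angew. Math. 590 (2006), 67--88.

\bibitem[SGA1]{SGA} A. Grothendieck and M. Raynaud, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\end{thebibliography}

\end{document}
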